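\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
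\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Graph homology and polynomial point counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that only finitely many of the moduli spaces $\M_{g,n}$ with $g\geq 1$ have a polynomial number of points over finite fields. This establishes a conjecture of Canning, Larson, Payne and Willwacher up to finitely many cases. The proof plays two rows of a Feynman transform against each other.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\M_{g,n}$ be the moduli stack of smooth curves of genus $g$ with $n$ marked points. We say that it has \emph{polynomial point count} if $\#\M_{g,n}(\F_q)$ is a polynomial function of $q$. This always holds in genus $0$. In genus $1$ it first fails at $n=11$, where the coefficients of the cusp form of weight $12$ enter the count. Building on \cite{BFP}, \cite{CLP} and \cite{PW}, Canning, Larson, Payne and Willwacher \cite{CLPW1} proved that $\M_g$ has polynomial point count exactly when $g\leq 8$, and proposed a classification for all $n$.

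\begin{conjecture}[\cite{CLPW1}]
The stack $\M_{g,n}$ has polynomial point count if and only if $g=0$ or $3g+2n<25$.
\end{conjecture}

They proved the ``if'' direction. They proved the converse for the smallest relevant $n$ in each genus, and by computer for $g+n<150$. These cases do not propagate to larger $n$. A point count is an Euler characteristic, so cohomology which obstructs polynomiality for one value of $n$ could cancel for the next. To our knowledge it was not known whether the list of $\M_{g,n}$ of positive genus with polynomial point count is finite. We show that it is.

\begin{theoremA}
For all but finitely many pairs $(g,n)$ with $g\geq 1$, the stack $\M_{g,n}$ does not have polynomial point count. Outside the same finite set, there is no $N$ such that $\#\M_{g,n}(\F_q)$ agrees with a polynomial on all prime powers $q\equiv 1 \bmod N$.
\end{theoremA}

Theorem A falls short of the full conjecture. It leaves a finite set of possible counterexamples, and we have not computed a bound on this set.

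The complexes we study are related to Ward's work on graph homology \cite{Ward}. Ward shows that the Feynman transform of Lie graph homology, once corrected by Massey products, is acyclic in positive genus. He divides this transform into rows according to the degree of the labels, which in genus one are hook representations of symmetric groups. In this paper the graph complex attached to one hook is not studied alone. A Feynman transform which collapses constrains all of its rows at once, and one can then compare rows by representation theory, without computing a differential.

The same hooks describe the holomorphic forms on $\Mb_{1,n}$. Write $Y_r(g,n)$ for the complex of graphs with one genus one vertex labeled by the $r$th hook (Definition \ref{rowdef}), and $\chi_r(g,n)$ for its Euler characteristic. We call these complexes rows. A polynomial point count forces
\begin{equation*}
\chi_{10}(g,n)=\chi_{14}(g,n)=0.
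\end{equation*}
The collapse we use to compute all the $\chi_r$ together is Kontsevich's, for graphs labeled by permutation representations. Ward's Koszulity theorem is therefore not a logical input. To state the outcome, let $e_r(z)=\sum_{j=0}^r z^j/j!$ and put
\begin{equation}\label{notation}
L=\sum_{m=g-2}^{g+n-3}\frac1m,\qquad
N_{g,n}=\frac{2(g-2)\,(g+n-3)!}{(2\pi)^g},\qquad
\epsilon=\begin{cases}1&\text{if $g$ is odd,}\\ 2&\text{if $g$ is even.}\end{cases}
\end{equation}

\begin{theoremB}
Fix $r\geq 2$. For all $g\geq 4$ and $n\geq 0$,
\begin{equation*}
\frac{(-1)^{n+r}\chi_r(g,n)}{N_{g,n}}=\re\Big(i^g\big(e_r(L+2\pi i)-e_r(L)\big)\Big)+O\Big(\frac{(1+L)^{r-\epsilon}}{g}\Big),
\end{equation*}
where the implied constant depends only on $r$.
\end{theoremB}

For $n=0$ and $r=10$ this is the asymptotic formula of \cite{CLPW1}, and the main term is a non-zero constant. With marked points there is a new difficulty. The parameter $L$ is about $\log(1+n/g)$, and for $r=10$ the main term has positive real roots in $L$. So $(-1)^n\chi_{10}(g,n)$ changes sign in every large genus (Remark \ref{signs}), and this estimate cannot show that a single row has non-zero Euler characteristic. However, the transcendence of $\pi$ prevents the main terms of two different rows from having a root in common. This gives:

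\begin{theoremC}
Fix distinct integers $r,r'\geq 3$. There is a $c>0$ such that
\begin{equation*}
|\chi_r(g,n)|+|\chi_{r'}(g,n)|\ \geq\ c\,\frac{g\,(g+n-3)!}{(2\pi)^g}
\end{equation*}
for all but finitely many pairs $(g,n)$ with $g\geq 1$.
\end{theoremC}

Theorem A is the case $\{r,r'\}=\{10,14\}$. The same case shows that a polynomial count fails by a wide margin.

\begin{corollary}\label{introcor}
There is a $c>0$ such that, for all but finitely many $(g,n)$ with $g\geq1$, the Hodge types $(11,0)$ and $(15,0)$ together occur in $H^\ast_c(\M_{g,n})$ with multiplicity at least $c\,g\,(g+n-3)!/(2\pi)^g$.
\end{corollary}

The generating function for the $\chi_r$ is not new. It is due to Payne and Willwacher in weight $11$ \cite{PW}, is extended to other labels in \cite{CLPW3}, and goes back to formulas of Turchin and of Songhafouo Tsopm\'en\'e and Turchin for hairy graphs \cite{Tur}, \cite{ST}. We include a short derivation of the form we need. The new ingredients are the uniformity in $n$ in Theorem B and the comparison of two rows.

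\tableofcontents

\section{Hook labeled graph complexes.}

In this section we:
\begin{itemize}
\item Define the rows $Y_r(g,n)$.
\item Identify two of their Euler characteristics with virtual Hodge numbers of $\M_{g,n}$.
\item Deduce that both vanish when the point count is polynomial.
\end{itemize}

\subsection{Rooted graphs.}

A graph is given by vertices and flags, with an involution pairing some flags into edges. The unpaired flags are its legs. Automorphisms act on flags, so they may reverse a loop. We write $\fl(v)$ for the set of flags at a vertex $v$ and $|\gamma|$ for the number of edges of $\gamma$. We write $\det(\gamma)$ for the top exterior power of the span of the edges, on which an automorphism $\sigma$ acts by a sign $\sgn(\sigma)$. Sums over graphs run over isomorphism classes.

A \textbf{stable graph of type} $(g,n)$ is a connected graph with $n$ numbered legs and genus labels $g(v)\geq0$, such that $2g(v)-2+|\fl(v)|>0$ for all $v$ and $g=b_1(\gamma)+\sum_v g(v)$. A \textbf{rooted graph} is a stable graph with a distinguished vertex $v_0$ of genus $1$. Automorphisms fix the legs and the root.

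For a non-empty finite set $S$, let $U_S\subset\Q^S$ be the space of vectors with coordinate sum zero. Its exterior power $\Lambda^rU_S$ is the irreducible representation attached to the hook $(|S|-r,1^r)$, and is zero if $r\geq|S|$.

\begin{definition}\label{rowdef}
For $g\geq1$ and $2g-2+n>0$ define
\begin{equation*}
Y_r(g,n)=\bigoplus_{\substack{\text{rooted graphs }\gamma\\ \text{of type }(g,n)}}\big(\Lambda^rU_{\fl(v_0)}\otimes\det(\gamma)\big)^{\Aut(\gamma)},
\end{equation*}
graded by the number of edges. We write $\chi_r(g,n)$ for its Euler characteristic.
\end{definition}

The space $Y_r(g,n)$ carries the edge expansion differential of the Feynman transform \cite{GK}, which we will not need.

\begin{remark}
Let $\Gamma_{g,n}$ be the groups whose homology is Lie graph homology. For even $r>0$ one has $H^r(\Gamma_{1,n};\Q)\cong\Lambda^rU_{\{1,\dots,n\}}$ \cite{CHKV}. So $Y_r(g,n)$ lies in the row of internal degree $r$ of the spectral sequence in \cite[Section 4]{Ward}. It is spanned by the graphs whose only label of positive degree sits on a vertex of genus one, and for $g=1$ it is the whole row. See also \cite{CW}.
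\end{remark}

\subsection{Hodge numbers and point counts.}

For a complex variety or Deligne--Mumford stack $X$, let $e^{a,b}(X)$ be the alternating sum over $j$ of the multiplicities of the Hodge type $(a,b)$ in $H^j_c(X)$. We use the following description of holomorphic forms. The case $p=11$ is from \cite{CLP} and the case $p=15$ is from \cite{CLPW2}.

\begin{theorem}[{\cite[Theorem 1.1]{CLPW3}}]\label{forms}
Let $0<p\leq15$. Then $H^{p,0}(\Mb_{g,S})=0$ unless $g=1$ and $p\in\{11,15\}$. In these two cases $H^{p,0}(\Mb_{1,S})\cong\Lambda^{p-1}U_S\otimes\C$ as a representation of the symmetric group of $S$.
\end{theorem}

\begin{lemma}\label{hodge}
For $r\in\{10,14\}$ we have $e^{r+1,0}(\M_{g,n})=-\chi_r(g,n)$.
\end{lemma}

\begin{proof}
Consider Deligne's weight spectral sequence for $\M_{g,n}\subset\Mb_{g,n}$, which converges to $H^\ast_c(\M_{g,n})$. Its first page is the Feynman transform of $H^\ast(\Mb)$ and its differentials are morphisms of Hodge structures; see \cite{GK} and \cite[Section 2.2]{PW}. Hence
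\begin{equation*}
e^{p,0}(\M_{g,n})=\sum_{\gamma}(-1)^{|\gamma|+p}\dim\Big(H^{p,0}\Big(\prod_v\Mb_{g(v),\fl(v)}\Big)\otimes\det(\gamma)\Big)^{\Aut(\gamma)},
\end{equation*}
where $\gamma$ runs over stable graphs of type $(g,n)$. Take $p=r+1$ and apply the K\"unneth formula. By Theorem \ref{forms}, in each non-zero summand exactly one vertex carries a form of positive degree. This vertex has genus $1$ and its space of forms is the $r$th hook. Declaring it the root gives $Y_r(g,n)\otimes\C$, and $(-1)^p=-1$.
\end{proof}

\begin{proposition}\label{katz}
Let $g\geq 1$. Suppose that for some $N$ the function $\#\M_{g,n}(\F_q)$ agrees with a polynomial on all prime powers $q\equiv1\bmod N$. Then $\chi_{10}(g,n)=\chi_{14}(g,n)=0$.
\end{proposition}

\begin{proof}
Katz \cite[Theorem 6.1.2]{Katz} proves the following. Let $X$ be a separated scheme of finite type over a finitely generated subring $R\subset\C$, and let $f$ be a polynomial such that $X$ has $f(q)$ points over $\F_q$ for every homomorphism $R\to\F_q$. Then $\sum e^{a,b}(X_\C)x^ay^b=f(xy)$. In particular $e^{p,0}(X_\C)=0$ for $p>0$.

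Replace $N$ by a multiple divisible by the orders of all automorphism groups of curves in $\M_{g,n}$. Let $X$ be the coarse moduli space over $R=\Z[1/N,e^{2\pi i/N}]$; its formation commutes with base change. It has the same rational cohomology as the stack. It also has the same number of points over each finite field, where points of the stack are weighted by the inverse of the order of their automorphism group. A homomorphism $R\to\F_q$ exists only if $q\equiv1\bmod N$. So Katz's theorem applies, and Lemma \ref{hodge} finishes the proof.
\end{proof}

\section{Computing all rows at once.}

We assemble the rows into the polynomials
\begin{equation}\label{zdef}
z_{g,n}(w)=(1-w)\sum_{r\geq0}(-w)^r\chi_r(g,n),
\end{equation}
with the convention $z_{1,0}=1$. In this section we:
\begin{itemize}
\item Remove genus labels and loops away from the root.
\item Evaluate a universal sum over graphs, using labels for which the graph complex collapses.
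\item Specialize this sum to obtain a formula for $z_{g,n}$.
\end{itemize}

\subsection{Plain graphs.}

Call a rooted graph \textbf{plain} if every vertex other than the root has genus $0$ and carries no loop.

\begin{lemma}\label{plain}
For $(g,n)\neq(1,0)$,
\begin{equation*}
z_{g,n}(w)=\sum_{\gamma\text{ plain}}\frac{(-1)^{|\gamma|}}{|\Aut(\gamma)|}\sum_{\sigma\in\Aut(\gamma)}\sgn(\sigma)\det\big(1-w\sigma\mid\Q^{\fl(v_0)}\big).
\end{equation*}
\end{lemma}

\begin{proof}
For $S\neq\emptyset$ we have $\det(1-w\sigma\mid\Q^S)=(1-w)\sum_r(-w)^r\tr(\sigma\mid\Lambda^rU_S)$. So it suffices to show that the graphs which are not plain contribute $0$ in total to $\chi_r(g,n)$.

Given $\gamma$, form $\hat\gamma$ by contracting every loop away from the root, raising the genus label by one for each. Fix $\hat\gamma$, and let $T$ be its set of vertices of positive genus other than the root. If $\gamma$ has two loops at a vertex other than the root, then exchanging them acts by $-1$, and $\gamma$ contributes nothing. The other graphs over $\hat\gamma$ correspond to $\Aut(\hat\gamma)$-orbits of subsets of $T$, namely the vertices which receive a loop. Reversing such a loop acts trivially. The total contribution of these graphs is thus
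\begin{equation*}
\sum_j(-1)^{|\hat\gamma|+j}\dim\big(\Lambda^j\Q^T\otimes\Lambda^rU_{\fl(v_0)}\otimes\det(\hat\gamma)\big)^{\Aut(\hat\gamma)}.
\end{equation*}
The virtual representation $\sum_j(-1)^j\Lambda^j\Q^T$ has character $\det(1-\sigma\mid\Q^T)$, which is zero if $T\neq\emptyset$. Finally, $T=\emptyset$ holds exactly when $\gamma=\hat\gamma$ is plain.
\end{proof}

\subsection{The collapse.}

A \textbf{hairy graph} is a graph without legs, loops or genus labels, in which every vertex has valence $1$ (a \textbf{tip}) or valence at least $3$ (an \textbf{internal vertex}), and every component contains a tip. It may be empty or disconnected. Let $c(\beta)$ be the number of edges of $\beta$ minus the number of internal vertices. Counting flags shows that $\beta$ has at most $2c(\beta)$ vertices, so there are finitely many hairy graphs for each value of $c$. Define
\begin{equation*}
F=\sum_\beta\frac{(-1)^{|\beta|}u^{c(\beta)}}{|\Aut(\beta)|}\sum_{\sigma\in\Aut(\beta)}\sgn(\sigma)\prod_{d\geq1}p_d^{\,m_d(\sigma)}\ \in\ \Q[p_1,p_2,\dots][[u]],
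\end{equation*}
where $m_d(\sigma)$ is the number of $d$-cycles of $\sigma$ on the tips.

For a finite set $M$, let $\mathcal D(M)$ be the span of the graphs with the following properties. They have a set $M$ of external vertices and any number of unlabeled internal vertices of valence at least $3$. They have no loops, and every component contains an external vertex. As before, each graph is tensored with $\det$ and taken modulo automorphisms. The differential contracts the edges which have an internal endpoint. It preserves $c$ and changes the parity of the number of edges. Let $\Conf_M(\C)$ be the space of injective maps $M\to\C$, and let $\mu$ be the M\"obius function.

\begin{theorem}\label{collapse}\leavevmode
\begin{enumerate}
\item \textup{(Kontsevich \cite{Kon}; Lambrechts--Voli\'c \cite[Theorem 8.1]{LV}.)} There is an equivariant quasi-isomorphism $\mathcal D(M)\to H^\ast(\Conf_M(\C))$. It kills the graphs with internal vertices, and sends a graph with $j$ edges and no internal vertex to a class of degree $j$.
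\item \textup{(Lehrer \cite{Leh}.)} If a permutation $\rho$ of $M$ has $j_\ell$ cycles of length $\ell$, then
\begin{equation*}
\sum_j(-u)^j\tr\big(\rho\mid H^j(\Conf_M(\C))\big)=\prod_{\ell\geq1}\prod_{t=0}^{j_\ell-1}\big(C_\ell-t\ell u^\ell\big),\qquad C_\ell:=\sum_{d\mid\ell}\mu(\ell/d)\,u^{\ell-d}.
\end{equation*}
\end{enumerate}
\end{theorem}

To interpolate this formula we use the Bernoulli polynomials $B_j(A)$. Put
\begin{equation}\label{phidef}
a_j(A)=-\frac{B_{j+1}(A)-B_{j+1}(0)}{j(j+1)},\qquad
\Phi(A;v)=\exp\Big(\sum_{j\geq1}a_j(A)v^j\Big)=\sum_{k\geq0}s_k(A)v^k .
\end{equation}
The $s_k$ are polynomials. By Faulhaber's formula, $\Phi(A;v)=\prod_{t=0}^{A-1}(1-tv)$ for integers $A\geq0$. Therefore
\begin{equation}\label{functional}
\Phi(A+A';v)=\Phi(A';v)\,(1-A'v)^A\,\Phi\Big(A;\frac{v}{1-A'v}\Big)
\end{equation}
for non-negative integers $A$ and $A'$, and hence identically.

\begin{proposition}\label{Fformula}
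Put $J_\ell=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)p_d$. Then
\begin{equation*}
F=\prod_{\ell\geq1}\big((1-u^\ell)C_\ell\big)^{J_\ell}\,\Phi\Big(J_\ell;\frac{\ell u^\ell}{C_\ell}\Big).
\end{equation*}
\end{proposition}

\begin{proof}
The $\ell$th factor is $1$ modulo $u^{\lceil\ell/2\rceil}$. So on both sides the coefficient of a power of $u$ is a polynomial in finitely many $J_\ell$. It suffices to compare them when $J_\ell=j_\ell$ is the number of $\ell$-cycles of a permutation $\rho$ of a finite set $M$. This amounts to putting $p_d=\tr(\rho^d\mid\Q^M)$, and then
\begin{equation*}
F=\sum_\beta(-1)^{|\beta|}u^{c(\beta)}\tr\Big(\rho\ \Big|\ \big((\Q^M)^{\otimes\,\text{tips}(\beta)}\otimes\det(\beta)\big)_{\Aut(\beta)}\Big).
\end{equation*}
The spaces on the right are spanned by hairy graphs with tips labeled by $M$. Identify the tips with a given label to one external vertex. The result is a graph in $\mathcal D(M)$, together with some loops at external vertices. So the direct sum of these spaces is $\Lambda^\ast(\Q^M)\otimes\mathcal D(M)$, where the first factor records the loops. That factor contributes $\det(1-u\rho\mid\Q^M)=\prod_\ell(1-u^\ell)^{j_\ell}$. By Theorem \ref{collapse}, the second factor contributes $\prod_\ell C_\ell^{j_\ell}\,\Phi(j_\ell;\ell u^\ell/C_\ell)$.
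\end{proof}

\subsection{The generating function.}

Let $P=1+x$ and define
\begin{equation*}
A_\ell=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)(1-w^d),\qquad
D_\ell=\mu(\ell)Pu^{\ell-1}+\sum_{d\mid\ell,\ d>1}\mu(\ell/d)u^{\ell-d}.
\end{equation*}
Thus $A_1=1-w$ and $D_1=P$.

\begin{proposition}\label{Zformula}
In $\Q[w][[u,x]]$ we have
\begin{equation*}
\sum_{g\geq1,\ n\geq0}z_{g,n}(w)\,u^{g-1}\frac{x^n}{n!}=\prod_{\ell\geq1}\big((1-u^\ell)D_\ell\big)^{A_\ell}\,\Phi\Big(A_\ell;\frac{\ell u^\ell}{D_\ell}\Big).
\end{equation*}
\end{proposition}

\begin{proof}
Let $F'$ be obtained from $F$ by setting $p_1=1-w+y$ and $p_d=1-w^d$ for $d\geq2$. Let $F''$ be obtained by setting $p_1=y$ and $p_d=0$ for $d\geq2$. We compute $F'/F''$ in two ways, writing $x=-uy$.

Expanding the powers of $p_1$ in $F'$ amounts to choosing some tips fixed by $\sigma$ to receive the weight $y$. Call these the leg tips and the others the root tips. The root tips contribute $\det(1-w\sigma\mid\Q^{\text{root tips}})$. So the coefficient of $y^n/n!$ in $F'$ is a sum over hairy graphs with $n$ numbered leg tips, and over automorphisms fixing these tips. Such a graph splits uniquely into the components which have a root tip and those which do not. The weights are multiplicative, and the graphs with no root tip sum to $F''$. Hence $F'/F''$ is the sum over the graphs $\beta$ in which every component has a root tip.

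Given such a $\beta$, merge the root tips into a vertex of genus $1$, and turn each edge ending at a leg tip into a leg. This is a bijection from the non-empty $\beta$ to the plain rooted graphs $\gamma$. It preserves automorphism groups and signs. If $\gamma$ has type $(g,n)$, then $|\beta|=|\gamma|+n$ and $c(\beta)=g-1+n$. By Lemma \ref{plain}, $F'/F''$ is the left hand side of the proposition, with the empty graph giving $z_{1,0}$.

On the other hand, in $F'$ we have $J_\ell=A_\ell+A'_\ell$ with $A'_\ell=\mu(\ell)y/\ell$, and in $F''$ we have $J_\ell=A_\ell'$. Apply Proposition \ref{Fformula} and Formula \ref{functional} with $v=\ell u^\ell/C_\ell$. Since $C_\ell(1-A'_\ell v)=C_\ell+\mu(\ell)xu^{\ell-1}=D_\ell$, we obtain the right hand side.
\end{proof}

We separate the factor with $\ell=1$ from the others by writing
\begin{equation}\label{Rdef}
(1-u)^{1-w}\prod_{\ell\geq2}\big((1-u^\ell)D_\ell\big)^{A_\ell}\,\Phi\Big(A_\ell;\frac{\ell u^\ell}{D_\ell}\Big)=\sum_{0\leq j\leq m}R_{m,j}(w)P^ju^m .
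\end{equation}
The $R_{m,j}$ are polynomials and $R_{0,0}=1$. Only $j\leq m$ occurs, because for $\ell\geq2$ each $P$ is accompanied by a positive power of $u$. Let $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{corollary}\label{exact}
With $k=g-1$,
\begin{equation*}
(-1)^nz_{g,n}(w)=\sum_{m=0}^{k}\sum_{j=0}^mR_{m,j}(w)\,s_{k-m}(1-w)\,(k-1-m-j+w)_n .
\end{equation*}
\end{corollary}

\begin{proof}
The product in Proposition \ref{Zformula} is the series of Formula \ref{Rdef} times $\sum_ts_t(1-w)u^tP^{1-w-t}$. The coefficient of $x^n/n!$ in $P^{-a}$ is $(-1)^n(a)_n$.
\end{proof}

\begin{example}\label{lowgenus}
We have $s_1(1-w)=w(1-w)/2=-R_{1,1}$ and $R_{1,0}=w-1$. For $n\geq2$, Corollary \ref{exact} gives
\begin{align*}
\sum_r(-w)^r\chi_r(1,n)&=(-1)^{n-1}(w)_{n-1},\\
\sum_r(-w)^r\chi_r(2,n)&=(-1)^n(w)_{n-2}\Big((n-1)w^2+\tbinom{n-2}{2}w+n-2\Big).
\end{align*}
No cancellation occurs in these products. So $\chi_{10}(1,n)\neq0$ exactly when $n\geq11$, and $\chi_{10}(2,n)\neq0$ exactly when $n\geq10$. These are the thresholds in the conjecture, which therefore has no counterexample in genus $1$ or $2$.
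\end{example}

\section{Comparing two rows.}

In this section we:
\begin{itemize}
\item Estimate the terms of Corollary \ref{exact} and prove Theorem B.
\item Show that the main terms of two rows have no common root.
\item Treat each fixed genus, and deduce Theorems A and C.
\end{itemize}
We keep the notation of Formula \ref{notation} and write $k=g-1$. The letter $C$ denotes an absolute constant which may grow from line to line.

\subsection{Two estimates.}

Put
\begin{equation*}
h_g(w)=\cos\big(2\pi w+\tfrac{\pi g}2\big)-\cos\big(\tfrac{\pi g}2\big).
\end{equation*}
This is $\pm\sin(2\pi w)$ for odd $g$ and $\pm(\cos(2\pi w)-1)$ for even $g$, so it vanishes to order $\epsilon$ at $w=0$.

\begin{lemma}\label{stirling}
Let $k\geq1$.
\begin{enumerate}
\item For $|A|\leq2$ we have $|s_k(A)|\leq C\,(k-1)!/(2\pi)^k$.
\item Uniformly for $|w|\leq\frac12$ we have $s_k(1-w)=\dfrac{(k-1)!}{\pi(2\pi)^k}\big(h_g(w)+O(1/k)\big)$.
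\item For $k\geq2$, the polynomial $s_k(1-w)$ vanishes to order exactly $\epsilon$ at $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $te^{At}/(e^t-1)=\sum_jB_j(A)t^j/j!$ has two poles in $|t|\leq3\pi$, at $t=\pm2\pi i$. Subtracting its principal parts and applying Cauchy's estimate gives
\begin{equation*}
B_j(A)=-\frac{2\,j!}{(2\pi)^j}\Big(\cos\big(2\pi A-\tfrac{\pi j}2\big)+O\big((2/3)^j\big)\Big),
\end{equation*}
uniformly for $|A|\leq2$. Hence (1) and (2) hold with $a_k$ in place of $s_k$.

It remains to bound $s_k-a_k$, which we do in the standard way (compare \cite{Ben}). We have
\begin{equation*}
s_k-a_k=\sum_{m=2}^k\frac1{m!}\sum_{j_1+\dots+j_m=k}a_{j_1}\cdots a_{j_m}.
\end{equation*}
The inequality $\sum_{t=0}^Nt!\,(N-t)!\leq3\,N!$ and induction on $m$ show that
\begin{equation*}
\sum_{j_1+\dots+j_m=k}(j_1-1)!\cdots(j_m-1)!\leq3^{m-1}(k-m)!.
\end{equation*}
So $|s_k-a_k|\leq C\,(k-2)!/(2\pi)^k$ for $k\geq2$. This proves (1) and (2).

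For (3), Taylor expansion gives
\begin{equation*}
a_j(1-w)=\frac{B_j(1)}{j}\,w-\frac{B_{j-1}(1)}2\,w^2+O(w^3).
\end{equation*}
Recall that $B_1(1)=\frac12$, that $B_j(1)\neq0$ for even $j$, and that $B_j(1)=0$ for odd $j\geq3$. The constant term of $s_k(1-w)$ is zero. Its linear coefficient is $B_k(1)/k$, which settles the case of even $k$. For odd $k\geq3$ the linear coefficient vanishes, and only $a_k$ and $a_1a_{k-1}$ contribute to the quadratic one. That coefficient is
\begin{equation*}
-\frac{B_{k-1}(1)}2+\frac{B_{k-1}(1)}{2(k-1)}=-\frac{(k-2)B_{k-1}(1)}{2(k-1)}\neq0.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{remainder}
For $m\geq1$ and $|w|\leq\frac12$ we have $\sum_j|R_{m,j}(w)|\leq C^m\lfloor m/2\rfloor!$.
\end{lemma}

\begin{proof}
For a series $f$ in $u$ and $P$, write $f\ll f'$ if the coefficients of $f'(u)$ bound those of the series obtained from $f$ by taking absolute values of all coefficients and setting $P=1$. This relation is preserved by sums and products.

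For $\ell\geq2$ we have $A_\ell=-\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)w^d$, so $|A_\ell|\leq1$. Also $D_\ell-1\ll\delta_\ell$, where $\delta_\ell=u^{\lceil\ell/2\rceil}/(1-u)$. Therefore
\begin{equation*}
(1-u)^{1-w}\ll\frac1{(1-u)^2},\qquad(1-u^\ell)^{A_\ell}\ll\frac1{1-u^\ell},\qquad D_\ell^{A_\ell},\ D_\ell^{-1}\ll\frac1{1-\delta_\ell}.
\end{equation*}
By Lemma \ref{stirling}(1),
\begin{equation*}
\Phi\Big(A_\ell;\frac{\ell u^\ell}{D_\ell}\Big)\ll\sum_{t\geq0}t!\Big(\frac{C\ell u^\ell}{1-\delta_\ell}\Big)^t .
\end{equation*}
A term of degree $m$ in the product of these majorants selects an index $t_\ell$ for each $\ell\geq2$, with $\sum\ell t_\ell\leq m$. Thus $\prod_\ell t_\ell!\leq\lfloor m/2\rfloor!$. After we take out this factor, we are left with at most the coefficient of $u^m$ in
\begin{equation*}
\frac1{(1-u)^2}\prod_{\ell\geq2}\frac1{(1-u^\ell)(1-\delta_\ell)}\Big(1-\frac{C\ell u^\ell}{1-\delta_\ell}\Big)^{-1}.
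\end{equation*}
This product converges near $u=0$, so its coefficients grow at most exponentially.
\end{proof}

\subsection{Large genus.}

\begin{proof}[Proof of Theorem B]
Here $k\geq3$. Throughout, $|w|\leq\frac12$ and all bounds are uniform in $n$. Note that
\begin{equation*}
N_{g,n}=(k-1)_n\,\frac{(k-1)!}{\pi(2\pi)^k}.
\end{equation*}

{\bf The terms with $m\geq1$.} In these terms of Corollary \ref{exact}, the integer $a=k-1-m-j$ satisfies $-k-1\leq a\leq k-2$. Let $t\geq0$ be an integer. If $a+t\geq0$, then $|a+t+w|\leq k-1+t$. If $a+t<0$, then $|a+t+w|\leq k+\frac32-t$. The latter is at most $k-1+t$ for $t\geq2$, and at most $3(k-1+t)$ for $t\in\{0,1\}$. Hence
\begin{equation*}
|(a+w)_n|\leq9\,(k-1)_n .
\end{equation*}
By Lemmas \ref{stirling}(1) and \ref{remainder}, the sum of all terms with $m\geq1$, divided by $N_{g,n}$, has absolute value at most
\begin{equation*}
\sum_{m=1}^{k-2}\frac{C^m\lfloor m/2\rfloor!}{m!\binom{k-1}{m}}+\frac{C^k\lfloor k/2\rfloor!}{(k-1)!}.
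\end{equation*}
The last summand accounts for $m=k-1$ and $m=k$. In the first sum $\binom{k-1}m\geq k-1$, and the series $\sum_mC^m\lfloor m/2\rfloor!/m!$ converges. So the total is $O(1/k)$.

{\bf The term with $m=0$.} This term is $s_k(1-w)\,(k-1+w)_n$. We have
\begin{equation*}
\frac{(k-1+w)_n}{(k-1)_n}=e^{wL}\prod_{t=k-1}^{k+n-2}\Big(1+\frac wt\Big)e^{-w/t}=e^{wL}\big(1+O(1/k)\big),
\end{equation*}
since $\sum_{t\geq k-1}t^{-2}=O(1/k)$. By Lemma \ref{stirling}(3), the error in Lemma \ref{stirling}(2) vanishes to order at least $\epsilon$ at $w=0$. By the maximum principle it is $w^\epsilon$ times a holomorphic function which is $O(1/k)$.

{\bf Extracting the coefficient.} Combining the two parts gives
\begin{equation*}
\frac{(-1)^nz_{g,n}(w)}{N_{g,n}}=e^{wL}h_g(w)+e^{wL}w^\epsilon\varphi(w)+\psi(w),
\end{equation*}
where $\varphi$ and $\psi$ are holomorphic and $O(1/g)$ on $|w|\leq\frac12$. Divide by $1-w$ and take the coefficient of $w^r$. By Formula \ref{zdef}, the left side gives $(-1)^{n+r}\chi_r(g,n)/N_{g,n}$. By Cauchy's estimate, the last two terms on the right give $O((1+L)^{r-\epsilon}/g)$. For real $w$ we have $h_g(w)=\re(i^g(e^{2\pi iw}-1))$, and the coefficient of $w^r$ in $e^{wz}/(1-w)$ is $e_r(z)$. So the first term on the right gives the stated main term.
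\end{proof}

\begin{remark}\label{signs}
Take $r=10$. The quantity $\im e_{10}(L+2\pi i)$ is about $11.9$ at $L=0$ and about $-25.3$ at $L=2$. The quantity $\re e_{10}(L+2\pi i)-e_{10}(L)$ is about $-6.4$ at $L=0$ and about $8.4$ at $L=2$. So in every sufficiently large genus, $(-1)^n\chi_{10}(g,n)$ changes sign between $n=0$ and $n\approx(e^2-1)g$. At such a change Theorem B does not decide whether $\chi_{10}(g,n)$ vanishes. This remark is not used below.
\end{remark}

Write $G_r(L)$ for the main term in Theorem B. Up to sign it depends on $g$ only through $\epsilon$.

\begin{proposition}\label{coprime}
Fix $\epsilon\in\{1,2\}$ and distinct $r,r'\geq3$. Then $G_r$ is a polynomial in $L$ of degree exactly $r-\epsilon$, and $G_r$ and $G_{r'}$ have no common complex root.
\end{proposition}

\begin{proof}
Put $e_m=0$ for $m<0$, so that the derivative of $e_m$ is $e_{m-1}$. Taylor expansion about $L$ shows that $G_r(L)=\pm(2\pi)^\epsilon Q_r(L,2\pi)$, where
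\begin{equation*}
Q_r(L,\tau)=\sum_{j\geq0}\frac{(-1)^j\tau^{2j}}{(2j+\epsilon)!}\,e_{r-\epsilon-2j}(L)\ \in\ \Q[L,\tau].
\end{equation*}
As a polynomial in $L$, this has degree $r-\epsilon\geq1$, and its leading coefficient is a non-zero rational number.

Let $\Theta(\tau)\in\Q[\tau]$ be the resultant of $Q_r$ and $Q_{r'}$ with respect to $L$. Since the leading coefficients are constant, the resultant commutes with specializing $\tau$. So $\Theta(0)$ is a non-zero multiple of the resultant of $e_{r-\epsilon}$ and $e_{r'-\epsilon}$. By a theorem of Schur \cite{Sch}, $e_m$ is irreducible over $\Q$ for every $m\geq1$. Irreducible polynomials of different degrees are coprime, so $\Theta(0)\neq0$. Thus $\Theta$ is a non-zero polynomial with rational coefficients. As $\pi$ is transcendental, $\Theta(2\pi)\neq0$.
\end{proof}

\begin{corollary}\label{largeg}
For distinct $r,r'\geq3$ there are $g_0\geq 4$ and $c>0$ such that $|\chi_r(g,n)|+|\chi_{r'}(g,n)|\geq cN_{g,n}$ for all $g\geq g_0$ and all $n\geq0$.
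\end{corollary}

\begin{proof}
For each value of $\epsilon$, consider the continuous function
\begin{equation*}
\max\Big\{\frac{|G_r(L)|}{(1+L)^{r-\epsilon}},\ \frac{|G_{r'}(L)|}{(1+L)^{r'-\epsilon}}\Big\}
\end{equation*}
on $[0,\infty)$. By Proposition \ref{coprime} it is positive and has a positive limit at infinity. So it is bounded below by some $2c>0$. Choose $g_0$ so that for $g\geq g_0$ the errors in Theorem B for $r$ and $r'$ are at most $c(1+L)^{r-\epsilon}$ and $c(1+L)^{r'-\epsilon}$ respectively. Then for each $(g,n)$ with $g\geq g_0$, one of $|\chi_r(g,n)|$ and $|\chi_{r'}(g,n)|$ is at least $cN_{g,n}$.
\end{proof}

\subsection{Fixed genus.}

\begin{proposition}\label{fixedg}
Fix $g\geq1$ and $r\geq2$. There is a real number $b\neq0$ such that, as $n\to\infty$,
\begin{equation*}
\chi_r(g,n)\sim(-1)^n\,b\,(g+n-3)!\,(\log n)^{r-\epsilon}.
\end{equation*}
\end{proposition}

\begin{proof}
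For a fixed integer $a$, Stirling's formula gives
\begin{equation*}
(a+w)_n=\frac{\Gamma(n+a+w)}{\Gamma(a+w)}=\Gamma(n+k-1)\,n^{a-k+1+w}\Big(\frac1{\Gamma(a+w)}+O(1/n)\Big),
\end{equation*}
uniformly for $|w|\leq\frac12$. The sum in Corollary \ref{exact} is finite and independent of $n$ apart from these factors. It has $a=k-1$ for $m=0$, and $a\leq k-2$ otherwise. Hence
\begin{equation*}
\frac{(-1)^nz_{g,n}(w)}{(g+n-3)!}=e^{w\log n}\big(f(w)+\psi_n(w)\big),\qquad f(w)=\frac{s_k(1-w)}{\Gamma(k-1+w)},
\end{equation*}
where $\psi_n$ is holomorphic and $O(1/n)$ on the disc.

The function $f$ vanishes to order exactly $\epsilon$ at $w=0$. For $k\geq2$ this is Lemma \ref{stirling}(3). For $k=0$ and $k=1$ it follows from $f=1/\Gamma(w-1)$ and $f=w(1-w)/(2\Gamma(w))$ respectively. So the coefficient of $w^r$ in $e^{w\log n}f(w)/(1-w)$ is a polynomial in $\log n$ of degree exactly $r-\epsilon$. The contribution of $\psi_n$ is $O((\log n)^r/n)$, which tends to $0$.
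\end{proof}

\begin{proof}[Proof of Theorem C]
For $g\geq g_0$ and all $n$, apply Corollary \ref{largeg} and the inequality $2(g-2)\geq g$. For each of the finitely many genera $g<g_0$, Proposition \ref{fixedg} gives the inequality for all sufficiently large $n$.
\end{proof}

\begin{proof}[Proof of Theorem A and Corollary \ref{introcor}]
Apply Theorem C with $r=10$ and $r'=14$. Outside a finite set of pairs $(g,n)$, the numbers $\chi_{10}(g,n)$ and $\chi_{14}(g,n)$ are not both zero. Theorem A then follows from Proposition \ref{katz}. The multiplicity of the Hodge type $(p,0)$ in $H^\ast_c(\M_{g,n})$ is at least $|e^{p,0}(\M_{g,n})|$, so Corollary \ref{introcor} follows from Lemma \ref{hodge}.
\end{proof}

\subsection{Future directions.}

Three questions remain.

{\bf I.} To finish the conjecture one must make the constants above explicit and examine the finitely many pairs that are left. Corollary \ref{exact} is suited to such a computation. In low genus the last change of sign may occur at a very large value of $n$, since the natural parameter is $\log n$. One would therefore want to separate the sign changes of $\chi_{10}$ from those of $\chi_{14}$, instead of checking each $n$.

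{\bf II.} We have used only Euler characteristics. Theorem C shows that, of any two rows $Y_r(g,n)$ with $r\geq3$, one has homology of factorial size, with finitely many exceptions. It does not locate this homology. Since the weak Feynman transform of \cite{Ward} is acyclic in positive genus, it is natural to ask which of these classes are matched with commutative graph homology by Massey products.

{\bf III.} The Hodge types $(11,0)$ and $(15,0)$ on the moduli spaces of curves of compact type are governed by the same labels, on graphs without separating edges. It would be interesting to see whether a comparison of two rows also gives a finiteness theorem for polynomial point counts there.

\end{document}
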